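\documentclass[reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,enumerate}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Ha}{\mathbb H}
\newcommand{\ii}{\mathrm i}
\newcommand{\ee}{\mathrm e}
\newcommand{\Ft}{\mathcal F_\vartheta}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\Li}{Li}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\title[The variational principle for discrete $\vartheta$-conformal maps]
{Shapes of triangles and the variational principle for discrete
$\vartheta$-conformal maps}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Discrete $\vartheta$-conformal maps join circle patterns to discretely
conformally equivalent triangulations. B\"ucking showed that they are the
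maximizers of a locally concave functional. We give a short proof of this
theorem. We write the functional down in terms of the complex shapes of the
triangles, so that its first and second derivative take one line each. The map
is recovered from a maximizer by integrating two closed $1$-forms. The argument
also shows that the functional is single-valued and that its critical point is
globally unique.
\end{abstract}

\maketitle

\section{Introduction}

A smooth conformal map distorts the cross-ratio of four nearby points only to
higher order. A piecewise linear map of a triangulation which keeps the
cross-ratio of each pair of adjacent triangles, however, must move the vertices
by a M\"obius transformation. Flexible notions of discrete conformality arise if
only one real number per edge is kept.

Two choices have been studied extensively. Keeping the arguments of the
cross-ratios leads to circle patterns. Variational principles for circle
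packings and patterns are due to Colin de Verdi\`ere~\cite{CdV},
Rivin~\cite{Ri}, and Bobenko and Springborn~\cite{BS}. Keeping the absolute
values leads to Luo's discrete conformal equivalence~\cite{Luo}, whose
functionals were studied by Bobenko, Pinkall and Springborn~\cite{BPS}.
B\"ucking~\cite{Bue} connected the two theories by keeping
$\re[\ee^{-\ii\vartheta}\log q]$ for every cross-ratio~$q$. Her main
result~\cite[Theorem~5.1]{Bue} characterizes the resulting discrete
$\vartheta$-conformal maps as the maximizers of a locally concave
functional~$\Ft$.

The proof in~\cite{Bue}, which is the only one we know of, has three steps.
Implicit differentiation of the closing condition of a triangle shows that a
certain $1$-form is closed, so that $\Ft$ exists locally. Further calculation
identifies the Hessian with a cotangent form, whose sign is obtained as
in~\cite{BPS}. Finally, the triangles are glued one at a time, and consistency
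is checked around each vertex. A formula for $\Ft$ is left as an open question.

In this article we parametrize each triangle by its shape $\tau$ in the upper
half-plane. The closing condition then disappears, and $\Ft$ can be defined by a
formula, so there is no closedness to verify. The Hessian of one triangle is a
positive form multiplied by $\im(1/\tau)<0$, so no cotangent identities are
needed. The gluing is replaced by two integrations. Section~\ref{secDef}
contains the definitions and Section~\ref{secVari} the proof, which uses only
calculus and the exactness of closed $1$-forms on a simply connected complex.
One additional short lemma turns the local uniqueness of~\cite{Bue} into global
uniqueness.

Several ingredients are familiar from other settings. Logarithmic shape
parameters and their skew pairing are central in the work of Neumann and
Zagier~\cite{NZ} on ideal tetrahedra, and Choi~\cite{Choi} exploited the
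definiteness which comes from positive orientation. Our formula~\eqref{eqf} is an
instance of the passage from a holomorphic function to a real potential in
special K\"ahler geometry, where a circle of such potentials appears, see
Hitchin~\cite[Sections~4--5]{Hi}. For $\vartheta\in\{0,\pi/2\}$, formulas of the
type~\eqref{eqf} and~\eqref{eqHess} are known for Ronkin functions and surface
tensions, see Krichever~\cite{Kr} and~\cite{BBS,BB}. For $\vartheta=0$,
Lemma~\ref{lemTwo} expresses the concavity used by Rivin~\cite{Ri}, and our first
integration is the passage from length cross-ratios to scale factors
in~\cite[Prop.~2.3.2]{BPS}. Variables at vertices for general $\vartheta$ appear
in~\cite[Section~5.5]{Bue}. None of these results is assumed below.

\section{Definitions and logarithmic variables}\label{secDef}

We work in the simply connected setting of~\cite[Section~5]{Bue}. Thus $T$ is a
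finite triangulation of a closed disc, immersed in $\C$ with non-degenerate
triangles. It has vertices $V$ and edges $E=E_{int}\cup E_\partial$, divided
into interior and boundary edges. The vertices of a triangle
$\Delta=\Delta[v_1,v_2,v_3]$ are listed counterclockwise, with indices
modulo~$3$, and $e_k$ is the edge opposite to~$v_k$.

A \emph{discrete immersion} is a continuous map $F:T\to\C$ which is affine and
orientation preserving on each triangle and embeds the star of each interior
vertex. The last condition means that the image angles at each interior vertex
add up to~$2\pi$. We write $z_k=F(v_k)$. If $e=[v_1,v_2]$ is shared by
$\Delta=\Delta[v_1,v_2,v_3]$ and $\Delta'=\Delta[v_1,v_4,v_2]$, its cross-ratio
in the image is
\begin{equation}\label{eqq}
 q(e)=\frac{z_2-z_3}{z_1-z_3}\cdot\frac{z_1-z_4}{z_2-z_4}.
\end{equation}
The same expression in the $v_k$ is denoted by $Q(e)$.

\begin{definition}[{\cite[Definition~2.1]{Bue}}]
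Let $\vartheta\in[0,\pi/2]$. A discrete immersion is \emph{discrete
$\vartheta$-conformal} if
$\re[\ee^{-\ii\vartheta}\log q(e)]=\re[\ee^{-\ii\vartheta}\log Q(e)]$ for all
$e\in E_{int}$, with logarithms in $\R+\ii(0,2\pi)$.
\end{definition}

We next recall the variables of~\cite[Section~4.3]{Bue}. Given $\Delta$ and any
non-degenerate counterclockwise triangle $[z_1,z_2,z_3]$, define
$\zeta_k\in\C$ and $s_k,t_k\in\R$ by
\begin{equation}\label{eqzeta}
 \zeta_k=\log\frac{z_{k-1}-z_k}{z_{k+1}-z_k}
        -\log\frac{v_{k-1}-v_k}{v_{k+1}-v_k}
        =\ee^{\ii\vartheta}(s_k+\ii t_k).
\end{equation}
Both quotients lie in the upper half-plane $\Ha$, and the logarithms are
principal. So $\im\zeta_k$ is the change of the angle at $v_k$, and
$\zeta_1+\zeta_2+\zeta_3=\pi\ii-\pi\ii=0$. We also write $s^\Delta_e$ for $s_k$
if $e=e_k$. The two factors in~\eqref{eqq} are the quotients at the two corners
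opposite to~$e$. Hence a discrete immersion is discrete $\vartheta$-conformal if
and only if
\begin{equation}\label{eqcond}
 s_e^\Delta+s_e^{\Delta'}=0\qquad\text{for all }e\in E_{int}.
\end{equation}
In this case we call $b_e=s_e^\Delta$, $e\in E_\partial$, its \emph{boundary
data}. They add up to zero, by~\eqref{eqcond} and $s_1+s_2+s_3=0$.

For a discrete immersion, the $\zeta$'s also add up to zero around each interior
vertex, because the length ratios cancel and both angle sums are $2\pi$. Attach
$t_k$ to the segment from the midpoint of $e_{k-1}$ to the midpoint of
$e_{k+1}$. This $1$-form is closed in every triangle and around every interior
vertex, and is therefore exact. So there is $\omega\in\R^E$, unique up to an
additive constant, such that in every triangle
\begin{equation}\label{eqomega}
 t_k=\omega_{k+1}-\omega_{k-1},\qquad\text{where }\omega_k=\omega_{e_k}.
\end{equation}
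These are the \emph{variables} of $F$. The dependent variables $\nu$
of~\cite{Bue} are given in each triangle by $s_k=\nu_{k+1}-\nu_{k-1}$.

\section{A short proof of the variational principle}\label{secVari}

Fix $\vartheta$ and real numbers $b=(b_e)_{e\in E_\partial}$ with sum zero.
In~\eqref{eqF} below we define a smooth functional $\Ft$, depending only on $T$,
$\vartheta$ and $b$. Its domain is the open set $\Omega$ of all $\omega\in\R^E$
such that each single triangle of $T$ has an image triangle
satisfying~\eqref{eqomega}.

\begin{theorem}\label{theoMain}
\leavevmode
\begin{enumerate}[(i)]
\item The functional $\Ft$ is locally concave. At every point of $\Omega$, its
Hessian is negative semidefinite with kernel spanned by $(1,\dots,1)$.
\item Let $F$ be discrete $\vartheta$-conformal with variables $\omega$ and
boundary data $b$. Up to an additive constant, $\omega$ is the unique maximizer
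of $\Ft$ on every convex subset of $\Omega$ containing~$\omega$, and it is the
only critical point in all of $\Omega$. The same holds for arbitrary $b$ if the
variables on $E_\partial$ are held fixed.
\item Conversely, every local maximizer of $\Ft$, with the variables on
$E_\partial$ free or fixed, consists of the variables of a discrete
$\vartheta$-conformal map. This map is unique up to a similarity.
\end{enumerate}
\end{theorem}

This contains~\cite[Theorem~5.1]{Bue}, where $\Ft$ is considered in a
neighborhood of a solution. See Remark~\ref{remSame} for the comparison.

\subsection{A single triangle and its shape}

Fix a triangle $\Delta$ of $T$. Up to similarity, its possible images are
parametrized by the \emph{shape} $\tau=(z_3-z_1)/(z_2-z_1)\in\Ha$. If $\tau_0$
is the shape of $\Delta$ itself, then
\[
 \zeta_1=\log\tau-\log\tau_0,\qquad \zeta_2=\log(1-\tau_0)-\log(1-\tau).
\]
These functions are holomorphic on $\Ha$, so we may define
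\begin{equation}\label{eqf}
 f_\Delta=\im\Bigl[\ee^{-2\ii\vartheta}\int_{\tau_0}^{\tau}\zeta_2\,d\zeta_1\Bigr]
 -s_1t_2 .
\end{equation}

\begin{lemma}\label{lemOne}
The map $t=(t_1,t_2):\Ha\to\R^2$ is a local diffeomorphism. In the
coordinates~$t$, the function $f_\Delta$ has gradient $(s_2,-s_1)$ and negative
definite Hessian.
\end{lemma}

\begin{proof}
Since $\ee^{-2\ii\vartheta}\zeta_2\,d\zeta_1=(s_2+\ii t_2)(ds_1+\ii\,dt_1)$, we
have
\begin{equation}\label{eqdf}
 df_\Delta=s_2\,dt_1+t_2\,ds_1-d(s_1t_2)=s_2\,dt_1-s_1\,dt_2 .
\end{equation}
Since $d\zeta_2=d\tau/(1-\tau)$ and $d\zeta_1=(1/\tau-1)\,d\zeta_2$, every
non-zero tangent vector satisfies
\begin{equation}\label{eqHess}
 ds_2\,dt_1-ds_1\,dt_2=\im\bigl[d\zeta_1\,\overline{d\zeta_2}\bigr]
 =\im(1/\tau)\,|d\zeta_2|^2<0 .
\end{equation}
In particular, $dt_1$ and $dt_2$ do not both vanish on such a vector, so $t$ is
a local diffeomorphism. Now~\eqref{eqdf} gives the gradient, and hence the left
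side of~\eqref{eqHess} is the Hessian.
\end{proof}

This is all that the local theorem requires of a single triangle. The next lemma
serves only to make $\Ft$ single-valued and the uniqueness global.

\begin{lemma}\label{lemTwo}
Let $\tau\neq\tau'$ be two shapes, and mark the values at $\tau'$ by a prime.
Then
\begin{equation}\label{eqmono}
 (s_2-s_2')(t_1-t_1')-(s_1-s_1')(t_2-t_2')<0 .
\end{equation}
In particular, $t$ is a diffeomorphism from $\Ha$ onto an open set
$D_\Delta\subset\R^2$.
\end{lemma}

\begin{proof}
The left side equals
$\im\bigl[(\zeta_1-\zeta_1')\overline{(\zeta_2-\zeta_2')}\bigr]$, which does not
depend on $\vartheta$. So we may take $\vartheta=0$. Then $t_1,t_2$ are two
angles of the image triangle, shifted by constants. Thus $t$ maps $\Ha$
bijectively onto a translate of the convex set
$\{\alpha_1,\alpha_2>0,\ \alpha_1+\alpha_2<\pi\}$. By Lemma~\ref{lemOne}, the
derivative of $f_\Delta$ along the segment from $t'$ to $t$ is strictly
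decreasing. This is~\eqref{eqmono}, which in turn forces $t\ne t'$ for
every~$\vartheta$.
\end{proof}

\subsection{The functional $\Ft$ and its maximizers}

By~\eqref{eqomega}, the set $\Omega$ is given by the open conditions
$(\omega_2-\omega_3,\omega_3-\omega_1)\in D_\Delta$, one for each triangle. Every
$\omega\in\Omega$ determines a shape for each $\Delta$, and hence the numbers
$s_e^\Delta$. We regard $f_\Delta$ as a function on $D_\Delta$ and set
\begin{equation}\label{eqF}
 \Ft(\omega)=\sum_{\Delta}f_\Delta(\omega_2-\omega_3,\,\omega_3-\omega_1)
 -\sum_{e\in E_\partial}b_e\,\omega_e .
\end{equation}
Adding a constant to $\omega$ does not change this value. As $s_1+s_2+s_3=0$,
equation~\eqref{eqdf} becomes
$df_\Delta=s_1\,d\omega_1+s_2\,d\omega_2+s_3\,d\omega_3$. Therefore
\begin{equation}\label{eqdF}
 d\Ft=\sum_{e\in E_{int}}(s_e^\Delta+s_e^{\Delta'})\,d\omega_e
     +\sum_{e\in E_\partial}(s_e^\Delta-b_e)\,d\omega_e .
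\end{equation}

\begin{proof}[Proof of Theorem~\ref{theoMain}\,(i) and (ii)]
By Lemma~\ref{lemOne}, each triangle contributes a negative semidefinite form to
the Hessian. This form vanishes exactly on the vectors which are constant on the
three edges of the triangle. Any two triangles are joined by a chain of
triangles with common edges, so (i) follows.

In the situation of (ii), $\omega$ is a critical point by~\eqref{eqcond}
and~\eqref{eqdF}. By (i), $\Ft$ strictly decreases along each segment in $\Omega$
which leaves $\omega$ in a non-constant direction. This proves the claim on
maximizers. For any $\omega'\in\Omega$ with $\omega-\omega'$ non-constant, at
least one triangle has different shapes for $\omega$ and $\omega'$.
Summing~\eqref{eqmono} over all such triangles gives
\[
 \langle\nabla\Ft(\omega)-\nabla\Ft(\omega'),\,\omega-\omega'\rangle<0,
\]
so $\omega'$ is not critical. Both arguments apply within an affine subspace of
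fixed boundary values, where $b$ affects $\Ft$ only by a constant.
\end{proof}

\subsection{From a maximizer to a map}

\begin{proof}[Proof of Theorem~\ref{theoMain}\,(iii)]
A local maximizer $\omega$ satisfies~\eqref{eqcond}, by~\eqref{eqdF}. In each
triangle, attach $s_k$ to the edge $e_k$ directed from $v_{k+1}$ to $v_{k-1}$.
Adjacent triangles direct their common edge oppositely, so~\eqref{eqcond} says
that this defines a $1$-form on the edges of $T$. It is closed because
$s_1+s_2+s_3=0$. Hence there is $u:V\to\R$ with $s_k=u(v_{k-1})-u(v_{k+1})$. For
$e=[v,v']$ put
\[
 \lambda_e=\ee^{\ii\vartheta}\bigl(u(v)+u(v')+\ii\omega_e\bigr).
\]
Then in every triangle
\begin{equation}\label{eqlambda}
 \lambda_{e_{k+1}}-\lambda_{e_{k-1}}=\ee^{\ii\vartheta}(s_k+\ii t_k)=\zeta_k .
\end{equation}

Now attach $\ee^{\lambda_e}(v'-v)$ to the edge $e$ directed from $v$ to $v'$.
Exponentiate~\eqref{eqlambda} and compare with~\eqref{eqzeta}. This shows that
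the three values around $\Delta$ are a common non-zero multiple of the edge
vectors of a triangle with the shape prescribed by $\omega$. In particular, they
add up to zero. So this $1$-form is closed too, and there is $F:V\to\C$ with
\[
 F(v')-F(v)=\ee^{\lambda_e}(v'-v)\qquad\text{for all }e=[v,v']\in E.
\]

The piecewise affine extension of $F$ gives each triangle its prescribed shape,
so it preserves orientation and has the prescribed $\zeta_k$. Around an interior
vertex, the $\zeta$'s telescope to zero by~\eqref{eqlambda}. Taking imaginary
parts, we see that the angle sum remains $2\pi$. Thus $F$ is a discrete
immersion with variables $\omega$, and it is discrete $\vartheta$-conformal
by~\eqref{eqcond}. Finally, the shapes and the image of one edge determine $F$,
which gives the uniqueness.
\end{proof}

\begin{remark}\label{remSame}
In~\cite[Section~5.4]{Bue}, the functional is introduced as a local primitive of
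a $1$-form $\Xi_\vartheta$. Since $s_k=\nu_{k+1}-\nu_{k-1}$, that form is exactly
the first sum in~\eqref{eqdF}. So for fixed boundary values the two functionals
agree up to a constant. The second sum is needed when the boundary variables
vary, as they do in the statement about the kernel $(1,\dots,1)$.
In~\cite{Bue}, boundary terms are spelled out only in the classical cases. That
paper also allows for several branches of $\nu(\omega)$. By Lemma~\ref{lemTwo},
there is only one when the logarithms are normalized as in~\eqref{eqzeta}.
\end{remark}

\section{Concluding remarks}

\paragraph{Relations to the dilogarithm and to the known functionals.}
The integral in~\eqref{eqf} can be evaluated:
\[
 f_\Delta=\im\Bigl[\ee^{-2\ii\vartheta}\bigl(\Li_2(\tau)-\Li_2(\tau_0)
 +\zeta_1\log(1-\tau_0)\bigr)\Bigr]-s_1t_2 .
\]
This answers the question for an explicit formula in~\cite{Bue} in terms of the
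shapes. For general $\vartheta$ we have no closed expression for $\tau$ as a
function of $\omega$.

Let $\alpha_k$ and $\ell_k$ be the angles and the opposite side lengths of the
image triangle, and let $\alpha_k^0$ and $\ell_k^0$ be those of $\Delta$. For
the Lobachevsky function $\Lambda(x)=-\int_0^x\log|2\sin y|\,dy$, the law of
sines gives $d\sum_k\Lambda(\alpha_k)=-\sum_k\log\ell_k\,d\alpha_k$. Comparing
with~\eqref{eqdf}, we find, up to constants,
\begin{align*}
 f_\Delta&=\sum_k\bigl(\Lambda(\alpha_k)+\alpha_k\log\ell_k^0\bigr)
 &&\text{for }\vartheta=0,\\
 f_\Delta&=-\sum_k\bigl(\Lambda(\alpha_k)+(\alpha_k-\alpha_k^0)\log\ell_k\bigr)
 &&\text{for }\vartheta=\pi/2 .
\end{align*}
Up to normalization and linear terms, these are the building blocks of the
functionals in~\cite[Section~4.3 and Appendix~C]{BPS}.

\medskip
\paragraph{Local and global maxima.}
For $0<\vartheta<\pi/2$, the convex subset in Theorem~\ref{theoMain}\,(ii) cannot
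in general be replaced by $\Omega$. Let $T$ be a single triangle and $F$ the
identity, so that $b=0$ and $\Ft=f_\Delta$ vanishes at $\tau_0$. Let $\tau_0$ and
$\tau$ tend to real numbers $p$ and $r$ with $0<p<r<1$. Put $a=\log(r/p)$ and
$y(x)=\log(1-p)-\log(1-p\ee^x)$. Then~\eqref{eqf} tends to
\[
 \sin(2\vartheta)\Bigl(\tfrac12\,a\,y(a)-\int_0^a y(x)\,dx\Bigr).
\]
This is positive, because $y$ is strictly convex and $y(0)=0$. So for suitable
thin triangles the critical point, although unique, is not a global maximum.

\end{document}
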